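\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\title{All heat kernel coefficients for the electromagnetic field in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Six coefficients of the heat kernel expansion for the electromagnetic field in
a smooth cavity are known. We give a closed formula for all the others. We also
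express the seventh in terms of curvature invariants and evaluate the leading
part of every coefficient. It follows that the convex cavities with a given
spectrum form a compact set in the $C^\infty$ topology.
\end{abstract}

\section{Introduction}\label{intro}

An evanescent plane wave solves the Maxwell equations whatever the shape of the
wall it meets. Reflection at a curved conducting wall therefore amounts to
inverting a single explicit operator, the one which assigns to a superposition
of such waves its tangential values on the wall. At each order in the curvature
the inversion takes finitely many steps. In Sect.~\ref{proofs} we turn this
remark into a formula for the coefficients of the heat kernel expansion to all
orders, extending the theorem of Bernasconi, Graf and Hasler \cite{BGH}, which
gives the first six. In Sect.~\ref{iso} we use the whole sequence of
coefficients to prove compactness of isospectral sets of convex cavities. The
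numerical constants are worked out in an appendix.\\

Let $\Omega\subset\mathbb{R}^3$ be a compact, connected domain with smooth
boundary, and let $\A=\rot\rot$ be the self-adjoint operator on
$L^2(\Omega,\mathbb{C}^3)$ with the boundary condition $\E_\parallel=0$ of an
ideal conductor. Its non-zero eigenvalues $\lambda_j$ are the squared
eigenfrequencies of the cavity. As in \cite{BGH}, the coefficients $a_n$ are
defined by
\begin{equation}\label{exp}
\sum_j\e^{-t\lambda_j}\cong\sum_{n=0}^\infty a_nt^{\frac{n-3}{2}}\;,
\qquad(t\downarrow0)\;.
\end{equation}
We write $L$ for the second fundamental form of $\p\Omega$ with respect to the
inward normal $\nn$, so that $L=1$ for the unit ball, and
\[
H=\tr L\;,\qquad K=\det L\;,\qquad g[\p\Omega]=\int_{\p\Omega}g(y)\,\ud y\;.
\]
Applied to $L,H,K$, the symbol $\nabla$ (or a colon) denotes the covariant
derivative on $\p\Omega$. We set $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$.

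Given $y\in\p\Omega$, choose Cartesian coordinates
$(x,z)\in\mathbb{R}^2\times\mathbb{R}$ centered at $y$ in which $\Omega$ is
locally $\{z\ge f(x)\}$, with $f(0)=0$, $\nabla f(0)=0$. We identify $f$ with
its Taylor series, give $\p^\alpha f(0)$ the \emph{weight} $|\alpha|-1$, and
denote by $\{\,\cdot\,\}_w$ the part of weight $w$ of a power series in these
variables. In particular $L_{ab}=\p_a\p_bf(0)$ has weight one. For
$\xi\in\mathbb{R}^2$ and $m,h>0$ let
\begin{equation}\label{WS}
\kappa=\sqrt{\xi^2+m^2}\;,\qquad
W_\pm=\begin{pmatrix}1_2\\ \pm\iu\xi^T/\kappa\end{pmatrix}\;,\qquad
S_h=\frac{\e^{-h\kappa}}{2\kappa}\,(m^2+\xi\xi^T)\,W_-^T\;.
\end{equation}
Thus $W_\pm$ are $3\times2$ matrices, while $S_h$ and $(1_2,\nabla f)$ are
$2\times3$ matrices. Finally, let
\begin{equation}\label{U}
U_\pm=\sum_{j=0}^\infty\frac{1}{j!}\,
\bigl[(1_2,\nabla f)f^j\bigr](\iu\p_\xi)\;(\mp\kappa)^jW_\pm\;,
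\end{equation}
where $\iu\p_\xi$ is substituted for $x$ and acts on everything to its right.
Each $\{U_\pm\}_w$ is a differential operator in $\xi$, and $\{U_\pm\}_0=1$.

\begin{theorem}\label{t1}
For every $n\ge4$ we have, with $m=1$,
\begin{multline}\label{main}
a_n=-\frac{1}{4\pi^2\,\Gamma(\frac{n-1}{2})}
\int_{\p\Omega}\ud y\int_{\mathbb{R}^2}\ud\xi\int_0^\infty\ud h\;\e^{-h\kappa}\\
\times\sum_{r=0}^{n-1}
\Bigl\{\det(1-hL)\,\tr\bigl(W_+(1-U_+)^r\,U_-S_h\bigr)\Bigr\}_{n-1}\;.
\end{multline}
In terms of curvature invariants, the first coefficient not contained in
\cite{BGH} is
\begin{multline}\label{a6}
a_6=\frac{1}{3465}(4\pi)^{-\frac32}\bigl(160H^5-993H^3K+1404HK^2\\
-131H|\nabla H|^2-157L(\nabla H,\nabla H)
+291\nabla H\cdot\nabla K\bigr)[\p\Omega]\;.
\end{multline}
\end{theorem}

Formula (\ref{main}) has finitely many terms, and its two inner integrals are
elementary: they are of the form $\int h^j\e^{-2h\kappa}\ud h$ and
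$\int\xi^\alpha\kappa^{-s}\ud\xi$, with $s-|\alpha|\ge n-1$. We carry out the
full reduction to curvature invariants only for $n=6$. The terms of lowest
degree in $L$, however, can be evaluated for all $n$.

\begin{theorem}\label{t2}
{\rm(i)} For $k\ge2$,
\begin{equation}\label{odd}
a_{2k+1}=\frac{(-1)^{k+1}(2k+1)!!}{4\cdot8^k\,(k-1)!\,(k+1)!}\,(4\pi)^{-1}\,
|\nabla^{k-1}H|^2[\p\Omega]+R_k[\p\Omega]\;,
\end{equation}
where $R_k$ is a universal polynomial of weight $2k$ in $L$ and its covariant
derivatives, each term of which has at least four factors. Here $\nabla^jL$ has
weight $j+1$.

{\rm(ii)} Let $n=2N-2\ge4$. If a wall is the graph of a doubly periodic
trigonometric polynomial $f=\sum_p\hat f(p)\e^{\iu p\cdot x}$, with the cavity
above it, then its contribution to $a_n$ per unit area of the $x$-plane is
\begin{equation}\label{even}
\frac{(-1)^N}{12\pi\,\Gamma(2N-\frac32)}\sum_{p_1+p_2+p_3=0}\ \sum_{|\alpha|=N}
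\rho_\alpha\prod_{i=1}^3\frac{(-\frac12)_{N-\alpha_i}}{\alpha_i!}\,
|p_i|^{2\alpha_i}\hat f(p_i)+O(f^5)\;.
\end{equation}
Here $\alpha\in\mathbb{N}_0^3$ and, with $\sigma=4N-9$, $b_i=2N-2\alpha_i-3$,
$e_2=b_1b_2+b_2b_3+b_3b_1$ and $e_3=b_1b_2b_3$,
\begin{multline}\label{rho}
8\rho_\alpha=-\sigma^3+3\sigma^2+25\sigma-11\\
+\frac{(\sigma+4)(\sigma+1)(\sigma-3)}{8e_3}
\bigl(4(\sigma-1)e_2-\sigma(\sigma+2)(\sigma-3)\bigr)\;.
\end{multline}
\end{theorem}

The proofs do not use the known coefficients, which therefore serve as checks.
For $k=2$ the rational factor in (\ref{odd}) is $-5/512$, matching the term
$\frac{1200}{122880}H\nabla^2H$ of $a_5$ in \cite{BGH}. For $N=3$ we get
$\rho_\alpha=8$, which reproduces
$a_4=\frac{16}{315}(4\pi)^{-3/2}(2H^3-9HK)[\p\Omega]$. For the unit ball
(\ref{a6}) gives $a_6=-8/(3465\sqrt\pi)$. We have obtained the same value from
its TE and TM modes, by a computation which is not needed below.

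Low order terms of (\ref{exp}) were found by Balian and Bloch \cite{BB} and by
Balian and Duplantier \cite{BD}, using multiple reflections; for that method
see also \cite{BVFS}. The list $a_0,\dots,a_5$ of \cite{BGH} rests on the
general formulae of \cite{BGKV} for mixed boundary conditions, which end at
$n=5$. We know of no evaluation of a later coefficient for a general cavity.
Closed formulae of a different kind were given by Polterovich \cite{P} for
manifolds without boundary. Leading terms at all orders were studied in
\cite{BGO} in that setting, and by Melrose \cite{M} for plane domains. The
expansion of a reflected field in plane waves is due to Rayleigh and, for
electromagnetic waves, to Rice \cite{Ri}. It has been used to obtain curvature
corrections to Casimir--Polder forces \cite{BEK}. Fixing universal constants by
means of test geometries, as we do for $a_6$, is likewise a standard device
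\cite{G,BGKV}.

\section{Proofs}\label{proofs}

We allow $\Omega$ to lie in a flat quotient of $\mathbb{R}^3$. Let
$D=\p/\p(m^2)$ and let $s$ be an integer, always taken large enough for the
order under consideration. Let $\Delta_0$ be the Dirichlet Laplacian, and
$\Delta_1$ the Laplacian on vector fields with $\E_\parallel=0$, $\dive\E=0$ on
$\p\Omega$. As in \cite{BGH}, the Hodge decomposition reduces $\A$ to these two
elliptic problems: the operator $G_s=D^s\bigl(m^2(\A+m^2)^{-1}\bigr)$ equals
\[
(-1)^{s+1}s!\,\bigl(-\Delta_1(m^2-\Delta_1)^{-s-1}
-\nabla(m^2-\Delta_0)^{-s-1}\nabla^*\bigr)\;.
\]
We may thus use the following standard consequences of the parametrix
construction for elliptic boundary problems \cite{S,Gr,G}.

\begin{itemize}
\item[(A)] The kernel of $G_s$ is continuous up to the boundary. Let $g_s$ be
its matrix trace on the diagonal, minus the same quantity for $\mathbb{R}^3$.
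Then $g_s=O(m^{-\infty})$ away from $\p\Omega$. For small $\delta>0$,
\begin{equation}\label{normal}
\int_0^\delta g_s(y+h\nn)\det(1-hL)\,\ud h\cong
\sum_{n\ge1}g_{s,n}(y)\,m^{3-n-2s}\;,\qquad(m\to\infty)\;,
\end{equation}
uniformly in $y$, where $g_{s,n}(y)$ is a universal polynomial of weight $n-1$
in the $\p^\alpha f(0)$.
\item[(B)] For $n\ge4$, $a_n$ is the integral over $\p\Omega$ of a universal
linear combination of complete contractions of weight $n-1$ of the tensors
$\nabla^jL$.
\item[(C)] For a smooth family of domains, pulled back to a fixed one, the
solution operators and the above kernels depend smoothly on the parameter, and
the expansions may be differentiated with respect to it.
\end{itemize}
A contraction needs an even number of indices, so in (B) the number of factors
has the parity of $n-1$. Since $\Tr G_s=\sum_jD^s(m^2/(\lambda_j+m^2))$, the
Laplace transform of (\ref{exp}) gives
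\begin{equation}\label{gn}
g_{s,n}[\p\Omega]\,m^{3-n-2s}=\Gamma(\tfrac{n-1}{2})\,a_n\,D^sm^{3-n}\;,
\qquad(n\ge4)\;.
\end{equation}

\head{The Rayleigh expansion.} Let
$\Omega_\varepsilon=\Phi_\varepsilon(\Omega_0)$, with diffeomorphisms
$\Phi_\varepsilon$ depending analytically on $\varepsilon$. We view fields as
1-forms and let $\gamma\E$ be the pull-back of $\E$ to $\p\Omega_0$ under
$\Phi_\varepsilon$. Its $\varepsilon$-derivative $\dot\gamma$ is a first order
boundary operator independent of $m$. Let $\E=Pe$ solve
\begin{equation}\label{hom}
(\rot\rot+m^2)\E=0\quad\text{in }\Omega_\varepsilon
\end{equation}
with $\gamma\E=e$. This is equivalent to the elliptic problem
$(m^2-\Delta)\E=0$ with $\gamma\E=e$ and $\dive\E=0$ on the boundary.

In our examples $\p\Omega_0$ consists of flat tori, one of which is deformed by
a trigonometric polynomial. To each of its Fourier modes belong two solutions
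of (\ref{hom}) which do not depend on $\varepsilon$. Let $Z$ map amplitudes to
the superposition of these solutions, and set
$U=\gamma Z=\sum_j\varepsilon^jU_j$. In the Fourier basis $U_0$ will be block
diagonal and invertible, and $U_0^{-1}$ and the $U_j$ will be band matrices of
polynomial growth. On trigonometric polynomials we have $PU=Z$ exactly. Taylor
expansion then yields
\begin{equation}\label{ray}
P=ZU^{-1}\;,\qquad\dot\gamma P=\dot UU^{-1}
\end{equation}
on smooth data on the deformed wall, the first identity being understood at
interior points. These are identities between Taylor coefficients at
$\varepsilon=0$; convergence of the series is never needed.

The first example is the slab $\{f(x)\le z\le1\}$ over a flat 2-torus, with
$f=\varepsilon\varphi$. For $e\in\mathbb{C}^2$ the fields
\begin{equation}\label{waves}
W_\pm e\;\e^{\iu\xi\cdot x\mp\kappa z}
\end{equation}
are divergence free and solve (\ref{hom}). On the lower wall
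$\gamma\E=(1_2,\nabla f)\E(x,f(x))$. Hence $\gamma$ acts on their amplitudes as
the operator $U_\pm$ of (\ref{U}), provided $\e^{\iu p\cdot x}$ at
$x=\iu\p_\xi$ is read as the shift $\e^{-p\cdot\p_\xi}$. We define $Z$ by the
waves
\[
(W_+\e^{-\kappa z}-W_-\e^{-\kappa(2-z)})\,e\;\e^{\iu\xi\cdot x}\;,
\]
whose tangential part vanishes at $z=1$. For $z\le1/2$ the second term is
$O(\e^{-\kappa})$. It contributes $O(m^{-\infty})$ to all that follows and will
be dropped, so that $U=U_+$.

\head{Proof of (\ref{main}).} Every finite jet with $\varphi(0)=0$,
$\nabla\varphi(0)=0$ is that of a trigonometric polynomial. By (A) it is thus
enough to find $g_{s,n}(0)$ for such slabs. It is a polynomial in $\varepsilon$
of degree at most $n-1$. The segment $x=0$ is normal to the wall for all
$\varepsilon$, and $\Phi_\varepsilon$ can be chosen to fix it. By (C) we may
therefore expand (\ref{normal}) in $\varepsilon$ first, under the integral
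sign, and in $m$ afterwards.

In free space $m^2(\A+m^2)^{-1}=(m^2-\nabla\nabla^T)(m^2-\Delta)^{-1}$. Place
the source at $(0,h)$. For $z<h$ the Fourier transform in $x$ of this kernel is
\[
(m^2-\zeta\zeta^T)\frac{\e^{\kappa(z-h)}}{2\kappa}=W_-S_h\,\e^{\kappa z}\;,
\qquad\zeta=\begin{pmatrix}\iu\xi\\\kappa\end{pmatrix}\;.
\]
The kernel in the slab is the periodized free kernel minus $P$ applied to its
boundary values. The images of the source and the boundary values at $z=1$
contribute exponentially small terms at $(0,h)$. The boundary values on the
lower wall are $U_-S_h$. Thus (\ref{ray}) gives, order by order in
$\varepsilon$ and up to $O(m^{-\infty})$,
\[
g_s(0,h)=-\frac{1}{|\mathbb{T}^2|}\sum_\xi
D^s\Bigl(\e^{-h\kappa}\tr\bigl(W_+U_+^{-1}U_-S_h\bigr)\Bigr)\;,
\]
where $\xi$ runs over the dual lattice.

Multiply by $\det(1-hL)$ and integrate over $h$; extending the integral to
$\infty$ costs an exponentially small error. At a given order in $\varepsilon$
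the summand becomes $D^s$ of a finite sum of products of polynomials, powers of
$\kappa(\xi+p)$ and powers of $\kappa(\xi)+\kappa(\xi+p)$, with various fixed
$p$. This is a classical symbol in $(\xi,m)$, integrable in $\xi$ for $s$
large. By Poisson summation the sum may be replaced by
$(2\pi)^{-2}\int\ud\xi$, up to $O(m^{-\infty})$.

The homogeneous components of the symbol are obtained by Taylor expansion of
the shifts $\e^{-p\cdot\p_\xi}$, that is, by replacing $f$ by its Taylor
series. Each unit of weight lowers the degree of homogeneity in $(\xi,m)$ by
one, where $h$ counts as being of degree $-1$. Hence, before $D^s$ is applied,
the part of weight $n-1$ has degree $1-n$. For $n\ge4$ it is integrable, and
its integral is proportional to $m^{3-n}$. Since $1-U_+$ has no part of weight
zero, $U_+^{-1}$ may be replaced in it by $\sum_{r<n}(1-U_+)^r$. Comparison
with (\ref{gn}) gives (\ref{main}).\qed

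\head{A determinant formula.} For explicit computations it is better to
integrate over the wall from the start. Define
$F=\sum_j\log(\lambda_j+m^2)$, modulo polynomials in $m^2$, through its
derivatives $D^sF$. We write $\doteq$ for equality up to $O(m^{-\infty})$ after
application of $D^s$ under all sums and integrals. By (\ref{exp}), the negative
powers of $m$ in the expansion of $F$ are
\begin{equation}\label{F}
-\sum_{n\ge4}\Gamma(\tfrac{n-3}{2})\,a_n\,m^{3-n}\;.
\end{equation}

\begin{lemma}\label{l1}
In the situation of {\rm(\ref{ray})}, and order by order in $\varepsilon$,
\[
F(\varepsilon)-F(0)\doteq\Tr\log(U_0^{-1}U)\;.
\]
\end{lemma}

\noindent{\it Proof.} After pull-back, the quadratic form of $\A$ and the
scalar product depend analytically on $\varepsilon$, and the form domain is
fixed. So the $\lambda_j$ and the orthonormal eigenfields $\E_j$ can be
arranged in analytic branches \cite{K}. Differentiating the Rayleigh quotient
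shows $|\dot\lambda_j|\le C\lambda_j$, so $D^sF$ can be differentiated term by
term.

By Green's formula there is a linear functional $\beta_j$, given by integration
against the boundary values of $\rot\E_j$, such that
\[
\langle\E_j,(\rot\rot-\lambda_j)\E\rangle=\beta_j(\gamma\E)
\]
for all smooth $\E$. Taking $\E=Pe$ we get
$\langle\E_j,Pe\rangle=-\beta_j(e)/(\lambda_j+m^2)$. In the same way $Pe$ is
orthogonal to the kernel of $\A$, whose elements are curl free. Hence
\[
D^sPe=-\sum_j\beta_j(e)\,\E_j\,D^s(\lambda_j+m^2)^{-1}\;.
\]
Next take $\E=\dot\E_j$, the derivative at a fixed point of space. It satisfies
$(\rot\rot-\lambda_j)\dot\E_j=\dot\lambda_j\E_j$ and
$\gamma\dot\E_j=-\dot\gamma\E_j$. This gives Hadamard's formula (cf.~\cite{LZ})
in the form $\dot\lambda_j=-\beta_j(\dot\gamma\E_j)$.

The $C^1$ norm of $\E_j$ is polynomially bounded in $\lambda_j$. For $s$ large
the series for $\dot\gamma D^sP$ thus converges in trace norm on
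$L^2(\p\Omega_0)$, and
\[
\Tr D^s(\dot\gamma P)=\sum_j\dot\lambda_j\,D^s(\lambda_j+m^2)^{-1}
=\p_\varepsilon D^sF\;.
\]
The operator on the left is smooth in $\varepsilon$ in trace norm, by (C) and
$D^sP=(-1)^ss!\,(m^2-\Delta_1)^{-s}P$. A fixed wall does not contribute to the
trace, since $\dot\gamma=0$ there. By (\ref{ray}),
$\p_\varepsilon F\doteq\Tr(\dot UU^{-1})$. Finally, the trace of $D^s$ of a
product of our band matrices is cyclic, because a cyclic permutation merely
shifts the variable in an absolutely convergent sum. Therefore
$\Tr(\dot UU^{-1})\doteq\p_\varepsilon\Tr\log(U_0^{-1}U)$.\qed

\head{Proof of Theorem \ref{t2}.} We apply the lemma to the slab, absorb
$\varepsilon$ into $f$, and take $F$ per unit area. Since
$\nabla f\,\e^{-\kappa'f}=-\nabla\e^{-\kappa'f}/\kappa'$, the matrix elements
of $U_j$ are
\[
U_j(\xi,\xi')=\widehat{f^j}(\xi-\xi')\,\frac{(-\kappa')^{j-2}}{j!}\,
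Q(\xi,\xi')\;,\qquad Q(\xi,\xi')=\kappa'^2+(\xi-\xi')\xi'^T\;.
\]
The quadratic and cubic parts of $\Tr\log U$ are
\[
\Tr U_2-\tfrac12\Tr U_1^2\;,\qquad\Tr U_3-\Tr U_1U_2+\tfrac13\Tr U_1^3\;.
\]
In $\Tr U_2$, $\Tr U_3$ and $\Tr U_1U_2$ the summand is a polynomial in
$(\xi,m^2)$, possibly divided by $\kappa(\xi)$. These terms contain no negative
powers of $m$.

For the other two let $Y_i=\kappa(\xi_i)^2$, $g_{ij}=m^2+\xi_i\cdot\xi_j$ and
$Q_{ij}=Q(\xi_i,\xi_j)$. Multiplying out the rank one terms by means of
$\xi_j\cdot(\xi_i-\xi_l)=g_{ij}-g_{jl}$, we find
\begin{equation}\label{num}
\begin{aligned}
\tr(Q_{12}Q_{21})&=Y_1Y_2+g_{12}^2\;,\\
\tr(Q_{12}Q_{23}Q_{31})&=Y_1g_{23}^2+Y_2g_{31}^2+Y_3g_{12}^2
-g_{12}g_{23}g_{31}\;.
\end{aligned}
\end{equation}
After Poisson summation the relevant parts of $F$ are
\begin{equation}\label{loops}
\begin{gathered}
-\frac12\sum_p|\hat f(p)|^2\int\frac{\ud\xi_1}{(2\pi)^2}
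\frac{\tr(Q_{12}Q_{21})}{(Y_1Y_2)^{1/2}}\;,\\
-\frac13\sum_{p_1+p_2+p_3=0}\hat f(p_1)\hat f(p_2)\hat f(p_3)
\int\frac{\ud\xi_1}{(2\pi)^2}
\frac{\tr(Q_{12}Q_{23}Q_{31})}{(Y_1Y_2Y_3)^{1/2}}\;,
\end{gathered}
\end{equation}
with $p=\xi_1-\xi_2$, resp.\ $p_1=\xi_2-\xi_3$ and cyclic. The integrals are
expanded in the Appendix. The second gives (\ref{even}). There are no other
terms below order five, because for even $n$ the integrand in (B) is odd in $f$
and its term linear in $L$ is a divergence.

For $n=2k+1$ each term in (B) has an even number of factors. By the Codazzi and
Gauss equations, $\nabla^jL$ is totally symmetric up to terms with at least
three factors. Integration by parts thus reduces every quadratic term to
$\pm|\nabla^{k-1}H|^2$, up to terms of the type $R_k$. This proves (\ref{odd})
with some constant. The constant is the coefficient of
$|p|^{2k+2}|\hat f(p)|^2$ in $a_{2k+1}$, and is read off from the first
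integral in (\ref{loops}).\qed

\head{Proof of (\ref{a6}).} By (B) and integration by parts, the integrand of
$a_6$ may be taken to consist of $H^5,\,H^3K,\,HK^2$ and of the five
contractions of $L\otimes\nabla L\otimes\nabla L$. We have
$L_{ab}L_{ab:c}=HH_{:c}-K_{:c}$. Moreover $L_{ab:cc}=H_{:ab}$ up to cubic
terms. Multiplying this by $HL_{ab}$, resp.\ $(L^2)_{ab}$, we obtain, modulo
divergences and quintic terms,
\begin{align*}
H|\nabla L|^2&\simeq H|\nabla H|^2+L(\nabla H,\nabla H)
-L_{ab}L_{ab:c}H_{:c}\;,\\
2L_{ab}L_{ac:d}L_{bc:d}&\simeq L(\nabla H,\nabla H)+L_{ab}L_{ab:c}H_{:c}\;.
\end{align*}
Hence, in units of $\frac{1}{3465}(4\pi)^{-3/2}$, which we use from now on,
\begin{multline}\label{ansatz}
a_6=\bigl(c_1H^5+c_2H^3K+c_3HK^2\\
+d_1H|\nabla H|^2+d_2L(\nabla H,\nabla H)
+d_3\nabla H\cdot\nabla K\bigr)[\p\Omega]\;.
\end{multline}

Let $[4],[31],[22],[211]$ be the monomial symmetric polynomials in
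$|p_1|^2$, $|p_2|^2$, $|p_3|^2$. For a graph, $L_{ab}=\p_a\p_bf+O(f^3)$. The
symmetrized coefficients of $\hat f(p_1)\hat f(p_2)\hat f(p_3)$ in the last
three invariants are therefore
\[
-\frac{[211]}{6}\;,\qquad\frac{-[31]+2[22]+[211]}{12}\;,\qquad
\frac{[4]-2[31]+2[22]-2[211]}{24}\;.
\]
For $N=4$ and $\alpha=(4,0,0),(3,1,0),(2,2,0),(2,1,1)$, Eq.~(\ref{rho}) gives
$\rho_\alpha=\frac{582}{5},\frac{134}{5},\frac{46}{5},62$. The same coefficient
in (\ref{even}) is then
\[
\tfrac{1}{24}\bigl(291[4]-268[31]-46[22]-372[211]\bigr)\;.
\]
The four resulting equations have the unique solution
\begin{equation}\label{d}
d_1=-131\;,\qquad d_2=-157\;,\qquad d_3=291\;.
\end{equation}

To find the $c_i$ we use the periodic tube $r\le\e^{\varepsilon u(z)}$, in
cylindrical coordinates $(r,\vartheta,z)$. All quantities are taken per unit
area of the unit cylinder. For $u=1$ we have $a_6=c_1\e^{-4\varepsilon}$. For
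$u=\sqrt2\cos pz$ let $h_j$ be the coefficient of $\varepsilon^2p^j$ in $a_6$.
The principal curvatures are $r^{-1}(1+r'^2)^{-1/2}$ and $-r''(1+r'^2)^{-3/2}$,
and the area element is $r(1+r'^2)^{1/2}\ud\vartheta\,\ud z$. Up to terms
independent of $p$, the six invariants in (\ref{ansatz}) thus contribute at
order $\varepsilon^2$
\[
10p^4-17p^2\;,\quad3p^4-3p^2\;,\quad p^4\;,\quad p^2(p^2-1)^2\;,\quad0\;,\quad
p^4(p^2-1)\;.
\]
Consequently
\begin{equation}\label{h}
h_2=-17c_1-3c_2+d_1\;,\qquad h_4=10c_1+3c_2+c_3-2d_1-d_3\;.
\end{equation}

On the other hand Lemma~\ref{l1} applies. Write $\xi=(l,k)$ and
\[
q^2=k^2+m^2\;,\qquad\Lambda=\frac{qI_l'(q)}{I_l(q)}\;,\qquad
\mu=\frac1\Lambda\;,\qquad w=\frac{\Lambda-l^2\mu}{q^2}\;,
\]
where $I_l$ is the modified Bessel function. With
$\psi=I_l(qr)\e^{\iu l\vartheta+\iu kz}/I_l(q)$ we define $Z$ by the TM and TE
solutions of (\ref{hom}),
\[
m^2\psi\,\ud z-\iu k\,\ud\psi\;,\qquad
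r\p_r\psi\,\ud\vartheta-\iu l\psi\,\ud r/r\;.
\]
The number $l$ is conserved. Let a prime now indicate evaluation at $k'$, and
put $p=k-k'$, $g=m^2+kk'$. Taking the $\ud z$ and $\ud\vartheta$ components on
the wall as rows, and using Bessel's equation, we get
$U_1(k,k')=\hat u(p)M(k,k')$ with
\[
U_0=\begin{pmatrix}q^2&0\\lk&\Lambda\end{pmatrix}\;,\qquad
M=\begin{pmatrix}g\Lambda'&lp\\lk'\Lambda'&l^2+q'^2\end{pmatrix}\;.
\]
It follows that
\[
V(k,k'):=U_0^{-1}M=\frac{1}{q^2}
\begin{pmatrix}g\Lambda'&lp\\-lpm^2\mu\Lambda'&\mu(q^2q'^2+l^2g)\end{pmatrix}\;.
\]
In particular $\tr V(k,k)=\Lambda+\kappa^2\mu$. Since $q^2q'^2=g^2+m^2p^2$,
\begin{equation}\label{T}
T:=\tr\bigl(V(k,k')V(k',k)\bigr)
=\Lambda\Lambda'+(l^2+g)^2\mu\mu'+m^2p^2(\mu\mu'-ww')\;.
\end{equation}
The diagonal of $U_2$ depends on $u$ only through the mean of $u^2$. Hence the
term of order $\varepsilon$ in $F$ for $u=1$, and the $p$-dependent term of
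order $\varepsilon^2$ for $u=\sqrt2\cos pz$, have the same expansions as
\begin{equation}\label{tube}
\int\frac{\ud\xi}{(2\pi)^2}(\Lambda+\kappa^2\mu)\;,\qquad\text{resp.}\qquad
-\frac12\int\frac{\ud\xi}{(2\pi)^2}\,T\;,
\end{equation}
where the Debye expansion (\ref{debye}) is to be inserted and Poisson summation
has been applied to each of its terms. In the Appendix we deduce
\begin{equation}\label{values}
c_1=160\;,\qquad h_2=128\;,\qquad h_4=-4\;.
\end{equation}
Together with (\ref{d}) and (\ref{h}) this gives $c_2=-993$ and
$c_3=1404$.\qed

\section{Application to isospectral cavities}\label{iso}

We call two cavities isospectral if they have the same $\lambda_j$, including
multiplicities. For the Dirichlet problem in the plane, isospectral sets are
compact \cite{M,OPS}. The survey \cite{DH} records no such result for domains
of higher dimension, and we are not aware of a later one.

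We follow Melrose in using the leading terms of the heat coefficients as
Sobolev norms. In three dimensions there is the additional difficulty that the
remainder in (\ref{odd}) is critical for the interpolation inequalities. It can
be absorbed once the normal is known to oscillate little on small scales, and
for convex cavities this information is contained in $a_3$. Below, convergence
in $C^j$ means that the boundaries are graphs over a fixed finite set of
charts, with graph functions converging in $C^j$.

\begin{theorem}\label{t3}
{\rm(i)} A sequence of smooth isospectral cavities which converges in $C^1$
converges in $C^\infty$.

{\rm(ii)} Modulo translations, the set of smooth convex cavities with a given
spectrum is compact in the $C^\infty$ topology.
\end{theorem}

\noindent{\it Proof.} (i) Fix $k\ge2$ and, for each cavity of the sequence, let
\[
X=1+\sum_{j=1}^k|\nabla^{j-1}L|^{2k/j}[\p\Omega]\;.
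\]
We claim that $X$ is bounded. Suppose instead that $X\to\infty$ along a
subsequence. The areas are bounded. By H\"older's inequality, a monomial of
weight $i\le j\le k$ in $L$ and its derivatives has $L^{2k/j}$ norm
$O(X^{i/2k})$.

Given $\eta>0$, the $C^1$ convergence provides a fixed
$\chi\in C_0^\infty(\mathbb{R}^3,\mathbb{R}^3)$ such that $|\nn-\chi|\le\eta$
on all but finitely many of the boundaries. We treat the Cartesian components
of $\nn$ and $\chi$ as functions on $\p\Omega$. By the Gauss and Weingarten
formulae, $\nabla^j\chi$ is bounded by monomials of weight at most $j-1$.
Likewise $\nabla^j\nn$ is $-\nabla^{j-1}L$ plus products of at least two
factors of total weight $j$. Hence
\[
\|\nabla^j\chi\|_{2k/j}=o(X^{j/2k})\;,\quad(1\le j\le k)\;,\qquad
\|\nabla^k\nn\|_2\le CX^{1/2}\;.
\]
On a closed surface Hamilton's inequality (\cite{H}, Sect.~12) states that
\[
\|\nabla^j\phi\|_{2k/j}\le C\|\phi\|_\infty^{1-j/k}\|\nabla^k\phi\|_2^{j/k}\;,
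\qquad(1\le j<k)\;,
\]
with $C$ independent of the metric. We apply it to $\phi=\nn-\chi$. As $\eta$
is arbitrary, we get $\|\nabla^j\nn\|_{2k/j}=o(X^{j/2k})$ for $j<k$. By
induction on $j$,
\begin{equation}\label{small}
\|\nabla^{j-1}L\|_{2k/j}=o(X^{j/2k})\;,\qquad(1\le j<k)\;.
\end{equation}

Consider now the integral of a contraction of weight $2k$ with at least three
factors. After integrations by parts every factor has weight at most $k$, and
then at least one has weight less than $k$. By H\"older's inequality and
(\ref{small}) the integral is $o(X)$. This applies to $R_k[\p\Omega]$ and, as
seen in the proof of Theorem~\ref{t2}, to
$(|\nabla^{k-1}L|^2-|\nabla^{k-1}H|^2)[\p\Omega]$. Since $a_{2k+1}$ is fixed
and the constant in (\ref{odd}) is not zero, we obtain
$|\nabla^{k-1}L|^2[\p\Omega]=o(X)$. With (\ref{small}) this says $X=o(X)$, a
contradiction.

As $k$ is arbitrary, every $\nabla^jL$ is bounded in every $L^r$, $r<\infty$.
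In a chart, each derivative of order at least two of the graph function $f$ is
a polynomial in these tensors, with coefficients smooth in $\nabla f$. So the
graph functions are bounded in all Sobolev spaces, which proves (i).

(ii) By \cite{BGH}, the coefficients $a_0,a_2,a_3$ of a convex cavity determine
$|\Omega|$, $H[\p\Omega]$ and $H^2[\p\Omega]$. The second of these is $4\pi$
times the mean width and so bounds the diameter. The volume then bounds the
inradius from below. By Blaschke's selection theorem, any isospectral sequence
has a subsequence converging, after translations, to a convex body with
interior points. Locally the boundaries are graphs of uniformly Lipschitz
convex functions $f_i$, converging uniformly to a convex function $f$.
Convexity gives $|L|\le H$. Hence the second derivatives of the $f_i$ are
bounded in $L^2$, and $f\in W^{2,2}$.

Fix a point $x_0$. As $\tau\downarrow0$, the functions
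$(f(x_0+\tau x)-f(x_0))/\tau$ converge locally uniformly to the directional
derivative of $f$ at $x_0$. The $L^2$ norm of their Hessian on the unit disc
equals that of the Hessian of $f$ on the disc of radius $\tau$ about $x_0$,
which tends to zero. The directional derivative is therefore linear, and $f$ is
differentiable everywhere. For convex functions this implies that $f\in C^1$
and that $\nabla f_i\to\nabla f$ locally uniformly (\cite{Ro}, Thms.~25.5 and
25.7).

By (i) the convergence holds in $C^\infty$. The limit has the given spectrum,
because the pulled back quadratic forms and scalar products converge, and with
them the eigenvalues.\qed\\

We do not know whether convexity can be dropped in (ii).

\appendix
\section{Appendix}

Here we evaluate (\ref{loops}) and (\ref{tube}). Let $A_1=|\xi_2-\xi_3|^2$ and
cyclic, so that $2g_{23}=Y_2+Y_3-A_1$, and let $\bar\nu=\sum_i\nu_i$. Feynman
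parameters and Dirichlet's integral give
\begin{multline}\label{J}
\int\frac{\ud\xi_1}{(2\pi)^2}\prod_{i=1}^3Y_i^{-\nu_i}\\
\doteq\frac{1}{4\pi}\sum_{\alpha\in\mathbb{N}_0^3}
\frac{\Gamma(\bar\nu+|\alpha|-1)}{\Gamma(\bar\nu+2|\alpha|)}\,
m^{2(1-\bar\nu-|\alpha|)}
\prod_{i=1}^3\frac{(-A_i)^{\alpha_i}}{\alpha_i!}(\nu_i)_{|\alpha|-\alpha_i}\;.
\end{multline}
This holds first for large $\nu_i$ and then, after application of $D^s$, for
all $\nu_i$ by analytic continuation. The case of two factors is $\nu_3=0$,
where only $\alpha=(0,0,j)$ contributes. In that case we may insert a factor
$l^{2c}$, with $l$ the component of $\xi_1$ orthogonal to $\xi_1-\xi_2$. Its
effect is to replace $\Gamma(\bar\nu+j-1)$ by
$(\frac12)_c\,\Gamma(\bar\nu+j-1-c)\,m^{2c}$.

\head{The quadratic terms.} Let $N=k+1$ and $A=|p|^2$. The numerator in
(\ref{loops}) is $Y_1Y_2+\frac14(Y_1+Y_2-A)^2$. By (\ref{F}) and (\ref{J}), the
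monomial $Y_1Y_2$ contributes
\[
\frac{1}{8\pi}\,\frac{(-\frac12)_N^2}{N!\,(2N-2)!}\,(-A)^N|\hat f(p)|^2
\]
to $a_{2k+1}$. The monomials $Y_i^2$, $AY_i$ and $A^2$ contribute this amount
multiplied by
\[
\frac{3(2N-1)}{2N-3}\;,\qquad\frac{8N(N-1)}{2N-3}\;,\qquad
\frac{32N(N-1)^2}{2N-3}\;.
\]
The total factor is $2(N-1)(2N-1)$, which gives the constant in (\ref{odd}).

\head{The cubic terms.} Let $\sum'$ denote the sum over cyclic permutations.
Eight times the second trace in (\ref{num}) is
\begin{multline*}
10Y_1Y_2Y_3+\sum_{i\ne j}Y_i^2Y_j
+{\sum}'A_1(Y_1^2-3Y_1Y_2-3Y_1Y_3+Y_2Y_3)\\
+{\sum}'\bigl(2A_1^2Y_1-A_1A_2(Y_1+Y_2)\bigr)+A_1A_2A_3\;.
\end{multline*}
By (\ref{F}) and (\ref{J}), the numerator $Y_1Y_2Y_3$ alone would give
(\ref{even}) with $\rho_\alpha=1$. A monomial $Y^aA^\beta$ with $|a|+|\beta|=3$
gives instead the factor
\[
(-1)^{|\beta|}\frac{\alpha!}{(\alpha-\beta)!}\,
\frac{\Gamma(2N-\frac32)}{\Gamma(2N-\frac32-|\beta|)}
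\prod_{i=1}^3
\frac{(\frac12-a_i)_{N-\alpha_i-|\beta|+\beta_i}}{(-\frac12)_{N-\alpha_i}}
\]
if $\beta\le\alpha$, and zero otherwise. Adding these factors we find
\[
8e_3\rho_\alpha=e_3+(\sigma+4)\bigl(3e_2+2\Sigma_1+4(\sigma+2)\Sigma_2
+8\sigma(\sigma+2)\Sigma_3\bigr)\;,
\]
where, using $\sum_ib_i=\sigma$ and $4\alpha_i=\sigma+3-2b_i$,
\begin{align*}
\Sigma_1&={\sum}'\alpha_1\bigl(3b_2b_3-3b_1(b_2+b_3)+b_1(b_1+2)\bigr)\\
&=\tfrac14\bigl(-\sigma(\sigma+2)(\sigma-3)+7(\sigma-1)e_2-42e_3\bigr)\;,\\
\Sigma_2&={\sum}'\bigl(2\alpha_1(\alpha_1-1)b_1
-\alpha_1\alpha_2(b_1+b_2)\bigr)\\
&=\tfrac14\bigl(\sigma(\sigma+2)(\sigma-3)+(1-4\sigma)e_2+9e_3\bigr)\;,\\
\Sigma_3&=\alpha_1\alpha_2\alpha_3
=\tfrac1{64}\bigl(-(\sigma+3)^2(\sigma-3)+4(\sigma+3)e_2-8e_3\bigr)\;.
\end{align*}
Collecting terms yields (\ref{rho}).

\head{The tube.} Let $v=q^2/\kappa^2=1-l^2/\kappa^2$. The Debye expansion
(\cite{O}, Ch.~10) holds uniformly as $\kappa\to\infty$ and may be
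differentiated. It gives
\begin{equation}\label{debye}
\Lambda\cong\sum_{i\ge0}\Lambda_i(v)\kappa^{1-i}\;,\quad
\mu\cong\sum_{i\ge0}\mu_i(v)\kappa^{-1-i}\;,\quad
w\cong\sum_{i\ge0}w_i(v)\kappa^{-1-i}\;,
\end{equation}
with polynomial coefficients and $\Lambda_0=\mu_0=1$. We call $i$ the order of
a term. The Riccati equation $q\p_q\Lambda+\Lambda^2=\kappa^2$ and the
definitions of $\mu$ and $w$ amount to
\begin{gather*}
2\Lambda_{i+1}=(i-1)v\Lambda_i-2v(1-v)\p_v\Lambda_i
-\sum_{j=1}^i\Lambda_j\Lambda_{i+1-j}\;,\\
\mu_i=-\sum_{j=1}^i\Lambda_j\mu_{i-j}\quad(i\ge1)\;,\qquad
w_i=\mu_i+\frac{\Lambda_i-\mu_i}{v}\;.
\end{gather*}
The coefficients of the resulting polynomials are

\begin{center}
\begin{tabular}{r|rrrrr}
&$v$&$v^2$&$v^3$&$v^4$&$v^5$\\\hline
$2\Lambda_1$&$-1$\\
$8\Lambda_2$&$4$&$-5$\\
$8\Lambda_3$&$-4$&$18$&$-15$\\
$128\Lambda_4$&$64$&$-752$&$1768$&$-1105$\\
$32\Lambda_5$&$-16$&$432$&$-2124$&$3390$&$-1695$\\\hline
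$2\mu_1$&$1$\\
$8\mu_2$&$-4$&$7$\\
$8\mu_3$&$4$&$-22$&$21$\\
$128\mu_4$&$-64$&$848$&$-2184$&$1463$\\
$32\mu_5$&$16$&$-464$&$2428$&$-4074$&$2121$
\end{tabular}
\end{center}

\noindent
Define linear functionals on polynomials by
$\langle v^j\rangle_r=(r)_j/(r+\frac12)_j$, or equivalently by
$\langle(1-v)^c\rangle_r=(\frac12)_c/(r+\frac12)_c$.

The coefficient of $m^{-3}$ in the first integral (\ref{tube}) is
$\frac23(4\pi)^{-1}\langle\Lambda_6+\mu_6\rangle_2$. By (\ref{F}) and
$a_6=c_1\e^{-4\varepsilon}$ this means
$c_1=3465\cdot\frac23\langle\Lambda_6+\mu_6\rangle_2$. Now
\begin{align*}
\Lambda_6+\mu_6&=-\sum_{j=1}^5\Lambda_j\mu_{6-j}\\
&=\tfrac{1}{512}(640v^2-12032v^3+53392v^4-82160v^5+40573v^6)\;.
\end{align*}
Hence $\langle\Lambda_6+\mu_6\rangle_2=\frac{16}{231}$ and $c_1=160$.

In the second integral we write $Y=\kappa^2$ and $2(l^2+g)=Y+Y'-p^2$, and
decompose (\ref{debye}) into monomials $l^{2a}Y^{-\nu}$. A pair
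$l^{2a}Y^{-\nu}$, $l^{2a'}Y'^{-\nu'}$ contributes to $h_2$ if its orders add
up to $5$, and to $h_4$ if they add up to $3$. Let $c=a+a'$ and
$B_j=(\frac12)_c/(\frac52)_{c+j}$. By (\ref{F}) and (\ref{J}) the contribution
is $3465\cdot\frac43$ times the following:
\[
\begin{array}{c|cc}
\text{term of (\ref{T})}&h_2&h_4\\\hline
\rule{0pt}{14pt}\Lambda\Lambda'&-B_1\nu\nu'&\frac12B_2(\nu)_2(\nu')_2\\[4pt]
(l^2+g)^2\mu\mu'&-B_1(\nu\nu'-\frac12)&
\frac12B_2\bigl((\nu)_2(\nu')_2-\nu\nu'\bigr)\\[4pt]
m^2p^2\mu\mu',\ m^2p^2ww'&\frac32B_1&-\frac32B_2\nu\nu'
\end{array}
\]
In the second row we have expanded the square and used $\nu+\nu'=c+\frac72$,
resp.\ $\nu+\nu'=c+\frac52$.

We have $B_1=\frac25\langle(1-v)^c\rangle_3$ and
$B_2=\frac4{35}\langle(1-v)^c\rangle_4$. Multiplication by $\nu$ is the
operator $\theta=-Y\p_Y$ at fixed $l$, which acts on the coefficient of
$\kappa^{-j}$ as $\frac j2-(1-v)\p_v$. Put $\theta_2=\theta(\theta+1)$, and let
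$[\,\cdot\,]_i$ be the polynomial in $v$ collecting the terms of total order
$i$. The table then says that
\[
h_2=3465\cdot\tfrac{8}{15}\langle\Pi_2\rangle_3\;,\qquad
h_4=3465\cdot\tfrac{8}{105}\langle\Pi_4\rangle_4\;,
\]
where
\begin{align*}
\Pi_2&=\bigl[-(\theta\Lambda)^2-(\theta\mu)^2+2\mu^2-\tfrac32w^2\bigr]_5\\
&=12-253v+\tfrac{5755}{4}v^2-\tfrac{26085}{8}v^3+\tfrac{25519}{8}v^4
-\tfrac{144209}{128}v^5\;,\\
\Pi_4&=\bigl[(\theta_2\Lambda)^2+(\theta_2\mu)^2-4(\theta\mu)^2
+3(\theta w)^2\bigr]_3\\
&=\tfrac18\bigl(-708+2910v-3885v^2+1690v^3\bigr)\;.
\end{align*}
Thus $\langle\Pi_2\rangle_3=\frac{16}{231}$ and
$\langle\Pi_4\rangle_4=-\frac1{66}$. This gives $h_2=128$ and $h_4=-4$, and
completes the proof of (\ref{values}).

\end{document}
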